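\documentclass[a4paper, 11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}

\newcommand{\id}{\textup{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Class}{\mathcal{O}\textup{-CAT}_0^{\textup{td,u}}(P_0,r_0,D_0)}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\title[The compactification theorem for CAT$(0)$-orbispaces]{A short proof of the compactification theorem for CAT$(0)$-orbispaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavallucci proved that the quotients of proper, geodesically complete, uniformly packed CAT$(0)$-spaces by closed, totally disconnected, unimodular, uniformly cocompact groups form a compact class in the Gromov-Hausdorff topology. We give a short proof, which needs neither a Margulis Lemma nor an analysis of collapsing. A counting argument shows that unimodularity always passes to equivariant limits. A convexity argument shows that a cocompact unimodular action can always be replaced by a totally disconnected one with the same quotient.
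\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cocompact discrete actions on CAT$(0)$-spaces can converge to non-discrete ones, even when no collapsing occurs. These degenerations were analysed by Cavallucci and Sambusetti \cite{CS24}, and Cavallucci \cite{Cav23} found a class of quotients which is large enough to contain all the limits.

Fix $P_0,r_0,D_0>0$. The class $\Class$ consists of the metric quotients $G\backslash X$ of diameter at most $D_0$, where
\begin{itemize}
\item[--] $X$ is a proper, geodesically complete, $(P_0,r_0)$-packed CAT$(0)$-space;
\item[--] $G<\Isom(X)$ is closed, totally disconnected and unimodular.
\end{itemize}
The terminology is explained in Section \ref{sec-prelim}. Our purpose is to give a simpler proof of the main result of \cite{Cav23}.

\begin{theorem}[Compactification Theorem, \cite{Cav23}]
\label{theo-main}
Every sequence in $\Class$ has a subsequence converging in the Gromov-Hausdorff sense to a space of the same class. Thus the class is closed and compact.
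\end{theorem}

A sequence of actions $(X_j,G_j)$ as above has a limit action, and the problem is to control the limit group. The proof in \cite{Cav23}, which is the only one we know of, starts from the structure theory of approximate groups \cite{BGT12} and its locally compact extensions. From these it derives a Margulis Lemma for totally disconnected groups, a quantitative splitting of actions with small systole, and uniform bounds for stabilizers. Collapsing and non-collapsing sequences are then treated separately, and in each case the estimates are used to make the Haar measures converge.

We replace all of this by two independent statements. The first concerns a single action.

\begin{theorem}[Splitting Theorem]
\label{theo-splitting}
Let $X$ be a proper, geodesically complete \textup{CAT}$(0)$-space and let $G<\Isom(X)$ be closed, unimodular and cocompact. There is a $G$-invariant isometric splitting $X=Y\times Z$ such that the image $G'$ of $G$ in $\Isom(Y)$ is closed, totally disconnected and unimodular, and $G\backslash X$ is isometric to $G'\backslash Y$.
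\end{theorem}

The second involves neither curvature nor cocompactness.

\begin{theorem}
\label{theo-unimodular}
Let $(X_j,x_j)$ be pointed proper metric spaces whose ultralimit $X_\omega$ is proper, and let $G_j<\Isom(X_j)$ be closed and unimodular. Then the limit group $G_\omega<\Isom(X_\omega)$ is unimodular.
\end{theorem}

Theorem \ref{theo-main} follows by applying Theorem \ref{theo-splitting} to the limit action. The main saving comes from the fact that $Z$ disappears in the quotient, so we need not know that it is Euclidean. We therefore do not recover the finer description of collapsing given in \cite{Cav23}. On the other hand, we never use that the $G_j$ are totally disconnected.

To prove Theorem \ref{theo-splitting} we find a connected normal subgroup with a convex orbit, split off that orbit, and repeat. The subgroup can be chosen abelian or semisimple. The first case is settled by a maximum principle and the second by an angle comparison. The only deep input is the Gleason--Yamabe theorem. The remaining tools are textbook CAT$(0)$-geometry and Lie theory.

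The closest predecessor of Theorem \ref{theo-splitting} is the structure theory of Caprace and Monod. For $G=\Isom(X)$ it follows from \cite[Theorem 1.1]{CM09} and \cite[Theorem M]{CM13}, as recorded in \cite[\S 2.1]{Cav23b}. We do not use those results, but we follow \cite{CM09} in combining minimality of the action with the Gleason--Yamabe theorem. Theorem \ref{theo-unimodular} removes the additional hypotheses on Haar measures from \cite[Corollary 6.9]{Cav23}. For subgroups of one fixed group, it is the classical fact that unimodularity is closed in the Chabauty topology \cite[Ch.~VIII, \S 5]{Bou}. Other borrowed ideas are credited where they appear.

\section{Preliminaries}
\label{sec-prelim}

\subsection{CAT$(0)$-spaces}
A CAT$(0)$-space is \emph{geodesically complete} if each non-constant geodesic segment lies on a geodesic line. A point is allowed, as it must be in Theorem \ref{theo-main}, since circles can shrink to a point. A space is \emph{$(P_0,r_0)$-packed} if no closed ball of radius $3r_0$ contains more than $P_0$ points at mutual distances $>2r_0$. These properties pass to the factors of a metric product, as do properness and the CAT$(0)$ condition.

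For an isometry $g$ we write $d_g(x)=d(x,gx)$, and we call $g$ a \emph{Clifford translation} if $d_g$ is constant. The following facts hold in a proper CAT$(0)$-space $X$. The numbers refer to \cite{BH99}.
\begin{itemize}
\item[(C1)] The functions $d_g$ are convex. If $C\ne\emptyset$ is closed and convex, then $d(\cdot,C)$ is convex, the nearest point projection $\pi_C$ is $1$-Lipschitz, and $\angle_{\pi_C(x)}(x,y)\geq \pi/2$ for $x\notin C$ and $y\in C\setminus\{\pi_C(x)\}$ (II.2.2--2.5).
\item[(C2)] A compact group of isometries has a fixed point (II.2.8).
\item[(C3)] Let $C,C'$ be closed convex sets, each point of either being at distance $\delta$ from the other. Their convex hull is isometric to $C\times[0,\delta]$, with $C$ and $C'$ as the two ends (II.2.12).
\item[(C4)] For three parallel lines, the composition $\ell\to\ell'\to\ell''\to\ell$ of the nearest point projections is the identity (II.2.15).
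\item[(C5)] If $c\neq\id$ is a Clifford translation, then $X=X_0\times\R$ and $c(x,t)=(x,t+\lambda)$ with $\lambda>0$. Each isometry commuting with $c$ preserves this splitting and acts on $\R$ by a translation (II.6.8).
\item[(C6)] The Busemann function $b(x)=\lim_{T\to\infty}(d(x,\gamma(T))-T)$ of a ray $\gamma$ is convex and $1$-Lipschitz. If $d_g$ is bounded on $\gamma$, then $b\circ g-b$ is constant (II.8.17--8.22).
\end{itemize}

\subsection{Topological groups}
Let $G$ be a locally compact group with left Haar measure $\mu$. The formula $\mu(hEh^{-1})=\Delta(h)\mu(E)$ defines a homomorphism $\Delta\colon G\to\R_{>0}$, and $G$ is \emph{unimodular} if $\Delta\equiv1$. For a Lie group, $\Delta=|\det\Ad|$. We write $G^o$ for the identity component. We use the following classical results.
\begin{itemize}
\item[(G1)] (Gleason--Yamabe.) A connected locally compact group has a largest compact normal subgroup, and the quotient by it is a Lie group. A locally compact group with a faithful continuous finite-dimensional real representation is a Lie group \cite{MZ55}.
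\item[(G2)] If $N\triangleleft G$ is closed and both $G$ and $G/N$ are unimodular, then conjugation by $G$ preserves the Haar measure of $N$. This follows from the formula $\int_G=\int_{G/N}\int_N$ \cite[Ch.~VII, \S 2]{Bou}.
\item[(G3)] A real linear algebraic group has finitely many components. A real Lie algebra with a faithful, completely reducible, finite-dimensional representation is the sum of its centre and its derived algebra \cite{OV90}.
\item[(G4)] Let $H$ be a connected semisimple Lie group with trivial centre and Lie algebra $\mathfrak h$. Then $\Ad\colon H\to\Aut(\mathfrak h)^o$ is an isomorphism. There are Iwasawa and Cartan decompositions $H=AUK=KA^+K$, where $K$ is a compact subgroup, $AU$ is a closed connected subgroup and $A^+\subseteq A$ is the closed positive chamber \cite[Ch.~VI--VII]{Kna02}. For each $p\in AU$ the set $\{a^{-1}pa : a\in A^+\}$ is relatively compact, because $A$ is abelian and $\Ad(a^{-1})$ multiplies each positive root space by a scalar in $(0,1]$.
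\end{itemize}

\begin{lemma}
\label{lemma-irreducible}
A locally compact group $L$ with a faithful, continuous, irreducible representation on a finite-dimensional real vector space $V$ is unimodular.
\end{lemma}
\begin{proof}
By (G1), $L$ is a Lie group, with Lie algebra $\mathfrak l\subseteq\mathfrak{gl}(V)$. The normalizer $J$ of $\mathfrak l$ in $\GL(V)$ is an algebraic group containing $L$. The sum of the irreducible $J^o$-submodules of $V$ is $J$-invariant, so it is $V$. By (G3), the Lie algebra $\mathfrak j\supseteq\mathfrak l$ of $J$ is the sum of its centre and $[\mathfrak j,\mathfrak j]$. The form $u\mapsto\operatorname{tr}(\operatorname{ad}u|_{\mathfrak l})$ vanishes on both summands. Hence the homomorphism $J\to\R_{>0}$, $g\mapsto|\det(\Ad(g)|_{\mathfrak l})|$, is trivial on $J^o$. Its image is then finite, and so trivial.
\end{proof}

\subsection{Isometry groups}
Let $X$ be proper and let $G<\Isom(X)$ be closed in the compact-open topology. Then $G$ is locally compact and its orbits are closed. The sets
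\[
S_r(x)=\{g\in G : d_g(x)<r\},\qquad \overline S_r(x)=\{g\in G : d_g(x)\le r\}
\]
are respectively open and compact. The quotient $G\backslash X$ carries the distance between orbits, and $G$ is \emph{cocompact} if this quotient is compact. The next lemma is well known, see \cite[Proposition 1.5]{CM09}.

\begin{lemma}
\label{lemma-minimal}
Let $G$ act cocompactly on a proper, geodesically complete \textup{CAT}$(0)$-space $X$. Then every non-empty, closed, convex, $G$-invariant subset $C$ equals $X$.
\end{lemma}
\begin{proof}
The function $d(\cdot,C)$ is convex and bounded, so it is constant on every line. Any two points lie on a line.
\end{proof}

\section{The splitting theorem}
\label{sec-splitting}

Throughout this section $X$ and $G$ satisfy the hypotheses of Theorem \ref{theo-splitting}.

\subsection{Splitting off a convex orbit}
The first half of the next proof is the usual argument on parallel minimal convex sets, as in \cite{Mon06}. The measure on $G'$ is constructed as in \cite[Theorem 6.22]{Cav23}.

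\begin{prop}
\label{prop-split}
Suppose that a closed normal subgroup $H\triangleleft G$ has a convex orbit $Z$. Then $X$ splits $G$-invariantly as $Y\times Z$, and the $H$-orbits are the slices $\{y\}\times Z$. The image $G'$ of $G$ in $\Isom(Y)$ is closed and unimodular, and $G\backslash X$ is isometric to $G'\backslash Y$.
\end{prop}
\begin{proof}
Let $C$ be the union of the convex $H$-orbits. It is $G$-invariant because $H$ is normal. It is closed: if $x_n\in C$ tend to $x$ and $h\in H$, then $[x_n,hx_n]$ lies within $d(x_n,x)$ of $Hx$, so $[x,hx]\subseteq Hx$. It is also convex. Indeed, any two orbits $O,O'$ are equidistant, so if both are convex then their hull is $O\times[0,\delta]$ by (C3), and each $O\times\{t\}$ is a convex orbit. By Lemma \ref{lemma-minimal}, all orbits are convex.

By (C3), the projections between two orbits $O,O'$ are mutually inverse $H$-equivariant isometries, and
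\begin{equation}
\label{eq-pythagoras}
d(x,x')^2=d(O,O')^2+d(\pi_{O'}(x),x')^2\qquad (x\in O,\ x'\in O').
\end{equation}
The isometry $\tau=\pi_O\circ\pi_Z\circ\pi_{O'}$ of $O$ commutes with the transitive group $H$, so it is a Clifford translation of $O$. If $\tau\ne\id$, it translates a line $\ell$ by (C5). This contradicts (C4) for the parallel lines $\ell$, $\pi_{O'}(\ell)$ and $\pi_Z\pi_{O'}(\ell)$. Hence $\pi_Z\circ\pi_{O'}=\pi_Z$ on $O$, and the last term of \eqref{eq-pythagoras} equals $d(\pi_Z(x),\pi_Z(x'))^2$. Therefore $x\mapsto(Hx,\pi_Z(x))$ is an isometry of $X$ onto $Y\times Z$, where $Y=H\backslash X$. Each $g\in G$ permutes the slices $\{y\}\times Z$, so it has the form $(g',g'')$ by \cite[I.5.3(4)]{BH99}. Since $Y=H\backslash X$, we have $G'\backslash Y=G\backslash X$.

Write $p(g)=g'$, fix $z\in Z$, and set
\[
L=\{g\in G: g''z=z\},\qquad \Omega=\{g\in G: d(g''z,z)\le1\}.
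\]
Since $H$ is transitive on $Z$ and trivial on $Y$, we have $p(L)=p(\Omega)=G'$. The map $p\colon\Omega\to\Isom(Y)$ is proper, because the preimage of a compact set is closed and lies in some $\overline S_r(x)$. Thus $G'$ is closed. Moreover, if $\mu$ is a bi-invariant Haar measure on $G$, then $E\mapsto\mu(\Omega\cap p^{-1}(E))$ is a non-zero Radon measure on $G'$. It is bi-invariant because $L\Omega L=\Omega$ and $p(L)=G'$.
\end{proof}

\subsection{A maximum principle}
The idea of maximizing the size of an almost stabilizer and then projecting to an invariant convex set comes from \cite{CS22} and \cite[\S 6.3]{Cav23}. We use it with the Haar measure of a normal subgroup.

\begin{prop}
\label{prop-Clifford}
Let $N\triangleleft G$ be closed, with $G/N$ unimodular. Then every element of the centre of $N$ is a Clifford translation.
\end{prop}
\begin{proof}
Let $\nu$ be a Haar measure on $N$, fix $R>0$, and define
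\[
\Phi(x)=\int_N\max\{R-d_g(x),0\}\,d\nu(g).
\]
This function is finite and continuous. It is $G$-invariant by (G2), since $d_g(hx)=d_{h^{-1}gh}(x)$. So it attains its maximum at some point $x_0$.

Let $E_R$ be the set of central elements $a\in N$ with $\inf d_a<R$. Take $a\in E_R$ and $\inf d_a<\lambda<R$. The set $\{d_a\le\lambda\}$ is non-empty, closed, convex and $N$-invariant. By (C1), the projection $x_1$ of $x_0$ to this set satisfies $d_g(x_1)\le d_g(x_0)$ for all $g\in N$. Thus the integrand of $\Phi(x_1)$ dominates that of $\Phi(x_0)$. Both are continuous in $g$ and $\Phi(x_0)$ is maximal, so they agree everywhere. At $g=a$ this gives $d_a(x_0)=d_a(x_1)\le\lambda$. As $\lambda$ is arbitrary, $x_0$ minimizes $d_a$.

The set of points minimizing $d_a$ for all $a\in E_R$ is therefore non-empty. It is closed and convex, and it is $G$-invariant because $G$ normalizes $E_R$. By Lemma \ref{lemma-minimal} it is all of $X$. Since $R$ is arbitrary, the proof is complete.
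\end{proof}

\subsection{Orbits of semisimple groups}
Let $H<\Isom(X)$ be a closed subgroup which is a Lie group. We call $z\in X$ a \emph{Lipschitz point} if $d(z,g_tz)=O(|t|)$ as $t\to0$ for every one-parameter subgroup $(g_t)$ of $H$. Such points are produced by smoothing with a centre of mass, in the manner of \cite{Kar77}.

\begin{lemma}
\label{lemma-Lipschitz}
Lipschitz points are dense in $X$.
\end{lemma}
\begin{proof}
Fix $x\in X$ and $\varepsilon>0$. Choose a smooth function $\varphi\ge0$ on $H$, with compact support in $\{h : d_h(x)<\varepsilon\}$ and integral $1$ for a left Haar measure $dh$. Let $z$ minimize the continuous proper function
\[
F(y)=\int_H\varphi(h)\,d(y,hx)^2\,dh.
\]
By the CAT$(0)$ inequality, $F(c(s))-s^2$ is convex along every unit speed geodesic $c$. Hence $d(y,z)^2\le F(y)-F(z)$ for all $y$, and in particular $d(x,z)\le\varepsilon$. For $g\in H$, we add the inequalities for $y=gz$ and $y=g^{-1}z$ and use the left invariance of $dh$:
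\[
2d(z,gz)^2\le\int_H\big(\varphi(h)-\varphi(g^{-1}h)\big)\big(d(gz,hx)^2-d(z,hx)^2\big)\,dh.
\]
For $g=g_t$ with $|t|\le1$, the first factor is $O(|t|)$ and vanishes outside a fixed compact set. On that set the second factor is $O(d(z,g_tz))$. So $d(z,g_tz)=O(|t|)$.
\end{proof}

\begin{prop}
\label{prop-semisimple}
Let $H<\Isom(X)$ be a closed, connected, semisimple Lie group with trivial centre. Suppose that $NH$ is cocompact for some group $N<\Isom(X)$ centralizing $H$. Then $H$ has a convex orbit.
\end{prop}
\begin{proof}
We use the notation of (G4). By (C2), $K$ fixes a point $o$. We show that $O=Ho$ is convex.

\smallskip
\noindent\textbf{Step 1.} \emph{For every ray $\gamma$ in $X$ there is a closed connected subgroup $Q<H$, transitive on $O$, such that $d_q$ is bounded on $\gamma$ for each $q\in Q$.}

A large closed ball $B$ centred at $o$ is $K$-invariant and satisfies $X=NHB=NKA^+B$. For $i\in\mathbb N$ write $\gamma(i)=n_ik_ia_iy_i$ accordingly, and pass to a subsequence with $k_i\to k$. Let $p\in AU$. The displacement of $k_ipk_i^{-1}$ at $\gamma(i)$ equals $d(a_i^{-1}pa_iy_i,y_i)$, which is bounded in $i$ by (G4). Its displacement at $\gamma(0)$ is bounded as well. By convexity it is bounded on $\gamma([0,i])$, uniformly in $i$. In the limit, $d_{kpk^{-1}}$ is bounded on $\gamma$. So we can take $Q=kAUk^{-1}$, for which $Qo=kAUo=kO=O$.

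\smallskip
Now let $z\notin O$ be a Lipschitz point, let $w\in O$ be a point nearest to $z$, and put $r=d(z,w)$. Extend $[z,w]$ to a ray $\gamma$ starting at $z$. Its Busemann function satisfies $b(z)=0$ and $b(w)=-r$.

\smallskip
\noindent\textbf{Step 2.} \emph{The function $b$ is constant on $O$.}

Take $Q$ as in Step 1. By (C6), $\beta(q)=b\circ q-b$ defines a continuous homomorphism $Q\to\R$, and it suffices to show that $\beta=0$. Otherwise $Q$ has a one-parameter subgroup with $\beta(q_t)=-t$. Put $z_t=q_tz$ and $s_t=d(z,z_t)$. Then $b(z_t)=-t$, and there is $\Lambda\ge1$ such that $t\le s_t\le\Lambda t$ for small $t>0$. Extend $[z,z_t]$ to a ray $c_t$. Along some sequence $t\to0$, these rays converge to a ray $c$.

As $T\to\infty$, the cosine of the comparison angle at $z$ between $z_t$ and $\gamma(T)$ tends to $-b(z_t)/s_t\ge1/\Lambda$. Hence $\angle_z(c_t,\gamma)\le\arccos(1/\Lambda)$. Since $\angle_z(c_t,c)\to0$ by comparison, we get $\angle_z(c,\gamma)<\pi/2$.

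On the other hand, $d(z_t,w)=d(z,q_t^{-1}w)\ge r$ by the choice of $w$. The convex function $s\mapsto d(c_t(s),w)$ thus equals $r$ at $0$ and is at least $r$ at $s_t$, so it is at least $r$ on $[s_t,\infty)$. As $s_t\to0$, we obtain $d(c(s),w)\ge r$ for all $s\ge0$. So $z$ is the projection of $w$ to $c$, and (C1) gives $\angle_z(c,\gamma)\ge\pi/2$, a contradiction.

\smallskip
\noindent\textbf{Step 3.} Let $C$ be the closed convex hull of $O$. By Step 2 and the convexity of $b$, we have $b\le-r$ on $C$. Hence $d(z,C)\ge r=d(z,O)$. So the continuous functions $d(\cdot,C)$ and $d(\cdot,O)$ agree at all Lipschitz points. By Lemma \ref{lemma-Lipschitz} they agree everywhere, that is, $C=O$.
\end{proof}

\subsection{Proof of Theorem \ref{theo-splitting}}

\begin{prop}
\label{prop-convex-orbit}
If $G$ is not totally disconnected, then some non-trivial closed normal subgroup of $G$ has a convex orbit.
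\end{prop}
\begin{proof}
The largest compact normal subgroup of $G^o$ is normal in $G$. By (C2) and Lemma \ref{lemma-minimal}, it fixes all of $X$. So $G^o$ is a non-trivial Lie group by (G1).

Let $\mathfrak h$ be a minimal non-zero $\Ad(G)$-invariant subspace of the Lie algebra of $G^o$. It is an ideal. Its radical and its derived algebra are also $\Ad(G)$-invariant, so $\mathfrak h$ is abelian or semisimple. Let $H\triangleleft G$ be the corresponding connected immersed Lie subgroup. The kernel $N$ of $\Ad\colon G\to\GL(\mathfrak h)$ is the centralizer of $H$ in $G$. The group $G/N$ acts faithfully and irreducibly on $\mathfrak h$, so it is unimodular by Lemma \ref{lemma-irreducible}. By Proposition \ref{prop-Clifford}, the centre of $N$ consists of Clifford translations. Note that it contains the centre of $H$.

Suppose that $\mathfrak h$ is abelian. The closure $\overline H$ is then a connected abelian Lie group contained in the centre of $N$. Each $a\in\overline H$ is the square of some $c\in\overline H$, and by (C5) the point $cx$ is the midpoint of $[x,ax]$ for every $x$. The orbits of $\overline H$ are closed and contain midpoints, so they are convex.

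Suppose that $\mathfrak h$ is semisimple. By (C5), a non-trivial central element of $H$ would give a non-zero continuous homomorphism $H\to\R$, which is impossible. So $H$ has trivial centre, and $H\cong\Aut(\mathfrak h)^o$. The map $G^o\to\Aut(\mathfrak h)^o\cong H$ is a continuous retraction, so $H$ is closed. The group $NH$ is the preimage in $G$ of $\Aut(\mathfrak h)^o$. It has finite index by (G3), hence it is cocompact, and Proposition \ref{prop-semisimple} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-splitting}]
If $G$ is totally disconnected, let $Z$ be a point. Otherwise Propositions \ref{prop-convex-orbit} and \ref{prop-split} give an invariant splitting $X=Y_1\times Z_1$, where $Z_1$ is not a point and therefore contains a line. The image of $G$ in $\Isom(Y_1)$ satisfies the same hypotheses and has the same quotient. We can thus repeat the step as long as the group is not totally disconnected.

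After $m$ steps, $X$ contains an isometric copy of $\R^m$. So some closed unit ball contains $m$ points at mutual distance $\sqrt2$. All unit balls can be moved by $G$ into one compact set, so $m$ is bounded and the process stops. We take $Y=Y_m$ and $Z=Z_m\times\dots\times Z_1$.
\end{proof}

\section{Convergence}
\label{sec-convergence}

\subsection{Ultralimits}
Fix a non-principal ultrafilter $\omega$. Let $(X_j,x_j)$ be pointed proper spaces, with ultralimit $(X_\omega,x_\omega)$, and let $G_j<\Isom(X_j)$ be closed. A sequence $g_j\in G_j$ with $d(x_j,g_jx_j)$ bounded defines an isometry $\lim_\omega y_j\mapsto\lim_\omega g_jy_j$ of $X_\omega$. These isometries form the \emph{limit group} $G_\omega$. It is closed when $X_\omega$ is proper, and it agrees with the equivariant Gromov-Hausdorff limit when that exists \cite[Propositions 3.8 and 3.13]{Cav21}.

The following lemma is standard, see \cite[Theorem 6.1]{CS20} and \cite[Theorem 2.1]{Fuk86}. We include its short proof.

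\begin{lemma}
\label{lemma-limit}
Suppose that the $X_j$ are geodesically complete, $(P_0,r_0)$-packed \textup{CAT}$(0)$-spaces and that each $M_j=G_j\backslash X_j$ has diameter at most $D_0$. Then $X_\omega$ is a proper, geodesically complete, $(P_0,r_0)$-packed \textup{CAT}$(0)$-space. The quotient $G_\omega\backslash X_\omega$ has diameter at most $D_0$ and is the Gromov-Hausdorff limit of a subsequence of $(M_j)$.
\end{lemma}
\begin{proof}
The space $X_\omega$ is complete and CAT$(0)$ by \cite[II.3.10]{BH99}, and any two of its points lie on an ultralimit of lines. It is $(P_0,r_0)$-packed, because a finite configuration violating this condition would lift to $X_j$ for $\omega$-almost every $j$. For $r\le r_0$, the geodesic contraction towards a point $y$ by the factor $r/r_0$ is $(r/r_0)$-Lipschitz and maps $\overline B(y,3r_0)$ onto $\overline B(y,3r)$. So every closed ball of radius $3r$ is covered by at most $P_0$ closed balls of radius $2r$. By iteration, balls of radius $3r_0$ are totally bounded, and $X_\omega$ is proper by the Hopf--Rinow theorem.

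Distances between orbits pass to the ultralimit, and every $G_j$-orbit meets $\overline B(x_j,D_0)$. Hence $G_\omega\backslash X_\omega$ is the ultralimit of the $M_j$. It has diameter at most $D_0$, so it is compact. For $\omega$-almost every $j$, a finite $\varepsilon$-net in it lifts to a $2\varepsilon$-net of $M_j$, with distances changed by at most $\varepsilon$. This gives the subsequence.
\end{proof}

\subsection{Unimodularity of the limit}
We compare the sizes of almost stabilizers at two points of one orbit by counting separated subsets. Only finite sets have to be carried between $G_\omega$ and $G_j$.

\begin{proof}[Proof of Theorem \ref{theo-unimodular}]
Let $\mu$ and $\mu_j$ be left Haar measures on $G_\omega$ and $G_j$, and write $x=x_\omega$. Cover $\overline B(x,6)$ by sets $B_1,\dots,B_m$ of diameter at most $1$.

Let $h=\lim_\omega h_j\in G_\omega$, and put $y=hx$ and $y_j=h_jx_j$. On $G_\omega$ consider the left invariant pseudometric
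\[
\rho(g,g')=\max\{d(gx,g'x),\,d(gy,g'y)\},
\]
and let $W_r$ be its closed ball of radius $r$ about $\id$. Define $\rho_j$ and $W_{r,j}\subseteq G_j$ in the same way from $x_j$ and $y_j$. These balls are compact neighbourhoods of $\id$. We call a set \emph{$r$-separated} if its mutual distances are $>r$.

The $m^2$ sets $\{g : gx\in B_i,\ gy\in hB_k\}$ cover $W_6$ and have $\rho$-diameter at most $1$. Hence $\mu(W_6)\le m^2\mu(W_1)$. Choose a maximal $6$-separated subset of $S_1(x)$, and let $n$ be its cardinality. By maximality,
\begin{equation}
\label{eq-cover}
\mu(S_1(x))\le n\,\mu(W_6)\le m^2\,n\,\mu(W_1).
\end{equation}
For $\omega$-almost every $j$, this subset lifts to a $6$-separated subset of $S_1(x_j)$ with $n$ elements. The closed $\rho_j$-balls of radius $3$ about these elements are disjoint and lie in $S_4(x_j)$. Since $S_4(y_j)=h_jS_4(x_j)h_j^{-1}$ and $G_j$ is unimodular,
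\[
n\,\mu_j(W_{3,j})\le\mu_j(S_4(x_j))=\mu_j(S_4(y_j)).
\]
So $S_4(y_j)$ cannot be covered by fewer than $n$ closed balls of radius $3$, and it therefore contains a $3$-separated set of $n$ elements. Taking ultralimits, we obtain $n$ elements of $\overline S_4(y)$ at mutual distances at least $3$. The closed balls of radius $1$ about them are disjoint and lie in $\overline S_5(y)=h\overline S_5(x)h^{-1}$. Thus
\begin{equation}
\label{eq-pack}
n\,\mu(W_1)\le\Delta(h)\,\mu(\overline S_5(x)).
\end{equation}
By \eqref{eq-cover} and \eqref{eq-pack},
\[
\Delta(h)\ge\frac{\mu(S_1(x))}{m^2\,\mu(\overline S_5(x))}>0,
\]
and this bound does not depend on $h$. A subgroup of $\R_{>0}$ which is bounded away from $0$ is trivial, so $\Delta\equiv1$.
\end{proof}

\subsection{Compactness}

\begin{proof}[Proof of Theorem \ref{theo-main}]
Let $M_j=G_j\backslash X_j$ belong to $\Class$. By Lemma \ref{lemma-limit}, a subsequence converges to $G_\omega\backslash X_\omega$. This quotient has diameter at most $D_0$, and $X_\omega$ is a proper, geodesically complete, $(P_0,r_0)$-packed CAT$(0)$-space. The closed group $G_\omega$ is unimodular by Theorem \ref{theo-unimodular}. By Theorem \ref{theo-splitting}, $G_\omega\backslash X_\omega$ is isometric to $G'\backslash Y$, where $Y$ is a factor of $X_\omega$ and $G'<\Isom(Y)$ is closed, totally disconnected and unimodular. As a factor of $X_\omega$, the space $Y$ is proper, geodesically complete, $(P_0,r_0)$-packed and CAT$(0)$. So the limit belongs to $\Class$. The class is therefore compact, and it is closed by uniqueness of Gromov-Hausdorff limits.
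\end{proof}

\end{document}
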